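\documentclass[12pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Normalized solutions of the Maxwell--Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary Maxwell--Dirac system with prescribed charge,
\[
\begin{cases}
(-i\alpha\cdot\nabla+\beta)\psi-\kappa(A_0-\alpha\cdot A)\psi=\mu\psi,\\
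-\Delta A_0=4\pi|\psi|^2,\quad -\Delta A=4\pi\,\psi^*\alpha\psi,\quad \int_{\R^3}|\psi|^2=1.
\end{cases}
\]
One solution was known for small coupling $\kappa$. We prove that there are infinitely many for every $\kappa>0$, with any given angular momentum and parity. The number of solutions with binding energy larger than $\tau$ grows at least like $\tau^{-3/2}$ as $\tau\to0$, which is the rate for the hydrogen atom.
\end{abstract}

\section{Introduction}

The subject of this paper is the nonlinear eigenvalue problem
\begin{equation}\label{problem}
\begin{cases}
D\psi-\kappa(A_0-\alpha\cdot A)\psi=\mu\psi,\\
A_0=|x|^{-1}*\rho_\psi,\quad A=|x|^{-1}*j_\psi,\\
\psi\in H^1(\R^3,\C^4),\ \int_{\R^3}|\psi|^2=1,\ \mu\in\R,
\end{cases}
\end{equation}
where $\kappa>0$ is given. Here $\rho_\psi=|\psi|^2$ is the density, $j_\psi=\psi^*\alpha\psi$ is the current, and $D=-i\alpha\cdot\nabla+\beta$ is the Dirac operator. In terms of the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$,
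\[
\alpha_a=\begin{pmatrix}0&\sigma_a\\ \sigma_a&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.
\]

Problem \eqref{problem} describes a Dirac particle which is held together by its own electromagnetic field. For a particle of unit mass the Maxwell--Dirac equations in the Lorenz gauge are
\begin{gather*}
i\partial_t\Psi=D\Psi+\kappa(\mathcal A_0-\alpha\cdot\mathcal A)\Psi,\\
\Box\mathcal A_0=4\pi\rho_\Psi,\qquad \Box\mathcal A=4\pi j_\Psi,\qquad
\partial_t\mathcal A_0+\diver\mathcal A=0 .
\end{gather*}
The unitary matrix $\Gamma=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ anticommutes with $\beta$ and the $\alpha_a$, and \eqref{problem} implies $\diver j_\psi=0$. Hence a solution of \eqref{problem} gives the solitary wave $\Psi=e^{i\mu t}\Gamma\psi$ with $(\mathcal A_0,\mathcal A)=(A_0,-A)$. The integral of $|\Psi|^2$ is the conserved charge. Asking for charge $a$ at coupling $e^2$ amounts to taking $\kappa=ae^2$, so $\kappa$ is the only parameter.

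Most earlier work fixes $\mu$ and drops the normalization; see the survey \cite{ELS}. Esteban, Georgiev and S\'er\'e \cite{EGS} found a solution for each $\mu\in(0,1)$, and Abenda \cite{Ab} treated $\mu\in(-1,1)$ using axial symmetry. Comech and Stuart \cite{CS} constructed a branch of small solutions from the ground state of the Choquard equation. The computations of Lisi \cite{Li} suggest infinitely many excited families, in line with the theorem of Lions \cite{Lio} on the Choquard equation. To reach these by the method of \cite{CS} one would need the nondegeneracy of the excited Choquard states. The existence results just quoted either leave the charge undetermined or need it to be small, and there is no scaling with which to adjust it afterwards.

The normalized problem was taken up by Nolasco \cite{No}. She obtained one solution for $\kappa\approx1/137$ as a critical point of
\begin{equation}\label{J}
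J(\psi)=\int_{\R^3}\psi^*D\psi-\frac\kappa2\iint_{\R^3\times\R^3}
\frac{\rho_\psi(x)\rho_\psi(y)-j_\psi(x)\cdot j_\psi(y)}{|x-y|}\,dx\,dy
\end{equation}
on the unit sphere of $L^2$. Her estimates require $\kappa$ to be small. For normalized solutions of related Dirac equations see \cite{CZN,DYZ}. To our knowledge it has remained open whether \eqref{problem} is solvable for every $\kappa$, and whether it has infinitely many solutions for even one $\kappa$.

The two terms in \eqref{J} have the same order under dilations. For large $\kappa$ the functional is therefore unbounded below on the sphere even within the positive spectral subspace of $D$. Moreover, the magnetic potential is incompatible with the usual radial ansatz, and axial symmetry does not prevent a sequence from splitting into pieces which drift apart along the axis.

To state our results, let $R_\theta$ be the rotation by $\theta$ about the $x_3$-axis and let $\Sigma=\operatorname{diag}(1,-1,1,-1)$. A spinor has angular momentum $\ell\in\Z+\frac12$ and parity $p\in\{\pm1\}$ if
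\begin{equation}\label{sym}
\psi(R_\theta x)=e^{i\theta(\ell-\Sigma/2)}\psi(x)\ \text{ for all }\theta,
\qquad \beta\psi(-x)=p\,\psi(x).
\end{equation}

\begin{theorem}\label{main}
For all $\kappa>0$, $\ell\in\Z+\frac12$ and $p\in\{\pm1\}$, problem \eqref{problem} has a sequence of solutions $(\mu_n,\psi_n)$ satisfying \eqref{sym} with
\[
\mu_n\le J(\psi_n)<1\quad\text{and}\quad\mu_n\to1 .
\]
Each $\psi_n$ is smooth, and $e^{\gamma_n|x|}\psi_n\in L^2$ for some $\gamma_n>0$.
\end{theorem}

We call $1-J(\psi)$ the binding energy. In the next theorem, solutions which differ by a constant phase factor are counted once.

\begin{theorem}\label{count}
There is an absolute constant $c>0$ with the following property. For each $\kappa>0$ there is $\tau_0>0$ such that, if $0<\tau<\tau_0$, $\ell^2\le c\kappa^2/\tau$ and $p\in\{\pm1\}$, then \eqref{problem} has at least $c\kappa^2/\tau$ solutions satisfying \eqref{sym} and $0<J(\psi)<1-\tau$.
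\end{theorem}

Summing over $\ell$ gives at least $c^{3/2}\kappa^3\tau^{-3/2}$ solutions for small $\tau$. This is the order of the number of eigenvalues of $-\frac12\Delta-\kappa/|x|$ below $-\tau$. We prove no upper bound for the number of solutions. Both theorems also hold, with the same proofs, for the Coulomb--Dirac model in which $A$ and $j_\psi$ are deleted.

The proof rests on the linking geometry which Bartsch and de Valeriola \cite{BdV} introduced for mass supercritical Schr\"odinger equations. They use a subset of the $L^2$-sphere of high codimension on which the kinetic energy is fixed and the nonlinear term is small, and they show with the cohomological index that symmetric families of paths have to meet it. We use such a set as a barrier. A gradient flow cannot cross it, and the index then prevents the flow from carrying a symmetric sphere below the level $1-\delta$, however large $\kappa$ is. The linear constraints of \cite{BdV} rely on radial compactness, and we replace them by a nonlinear odd map.

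Compactness comes from one identity for the momentum. With the dilation field it is the Pohozaev identity, whose role in normalized problems goes back to Jeanjean \cite{Je}. It shows that the solutions we find are nearly nonrelativistic. With a localized translation it shows that distant pieces of a solution attract each other, and that nothing can balance this force. Local identities were used for a similar purpose by Cerami, Devillanova and Solimini \cite{CDS}. The sign of the numerator in \eqref{J}, on which both steps depend, was already exploited in \cite{EGS,No}.

\section{Proof of Theorem \ref{main}}

We fix $\kappa$, $\ell$ and $p$. We write $|\cdot|_s$ for the $L^s$-norm and $\langle f,g\rangle=\operatorname{Re}\int f^*g$. Matrices carry the operator norm. The operator $D$ is self-adjoint on $H^1$, satisfies $D^2=1-\Delta$, and commutes with the symmetries in \eqref{sym}; see \cite{Th}. Let $E$ be the real Hilbert space of all $\psi\in H^{1/2}(\R^3,\C^4)$ satisfying \eqref{sym}, with norm $\|\psi\|^2=\langle|D|\psi,\psi\rangle$, and let
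\[
S=\{\psi\in E:|\psi|_2=1\}.
\]
The spectral subspaces of $D$ give a splitting $E=E^+\oplus E^-$, orthogonal in $E$ and in $L^2$, with $\langle D\psi,\psi\rangle=\|\psi^+\|^2-\|\psi^-\|^2$. For $\psi\in E$ the density $\rho_\psi$ is even and the current $j_\psi$ is odd. We shall use the inequalities of Hardy and Kato,
\[
\int\frac{|f(y)|^2}{|x-y|^2}\,dy\le4|\nabla f|_2^2,\qquad
\int\frac{|f(y)|^2}{|x-y|}\,dy\le\frac\pi2\langle|D|f,f\rangle .
\]

For $0\le\eps\le1$ we modify the Coulomb kernel at short and at long distances:
\[
w_\eps(x,y)=\frac{\zeta_\eps(x)\zeta_\eps(y)}{(|x-y|^2+\eps^2)^{1/2}},\qquad
\zeta_\eps(x)=(1+|x|^2)^{-\eps^2/2}.
\]
With $q_\psi(x,y)=\rho_\psi(x)\rho_\psi(y)-j_\psi(x)\cdot j_\psi(y)$ we put
\begin{gather*}
V_\eps[\psi](x)=\int w_\eps(x,y)\big(\rho_\psi(y)-\alpha\cdot j_\psi(y)\big)\,dy,\\
Q_\eps(\psi)=\iint w_\eps q_\psi=\langle V_\eps[\psi]\psi,\psi\rangle,\qquad
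J_\eps(\psi)=\langle D\psi,\psi\rangle-\frac\kappa2Q_\eps(\psi).
\end{gather*}
Thus $J_0=J$. Since $(\alpha\cdot e)^2=1$ for unit vectors $e$, we have $|j_\psi|\le\rho_\psi$, and so
\begin{equation}\label{sign}
0\le q_\psi(x,y)\le2\rho_\psi(x)\rho_\psi(y),\qquad
|V_\eps[\psi](x)|\le2\int w_\eps(x,y)\rho_\psi(y)\,dy .
\end{equation}
In particular $0\le Q_\eps\le Q_0$. By Kato's inequality, $V_\eps:E\to L^\infty$ is Lipschitz on bounded sets, uniformly in $\eps$. Also $V_\eps[\psi]\to V_0[\psi]$ pointwise and boundedly as $\eps\to0$. Hence, if $\eps_\nu\to0$ and $\psi_\nu\to\psi$ in $E$, then
\begin{equation}\label{cont}
V_{\eps_\nu}[\psi_\nu]\psi_\nu\to V_0[\psi]\psi\ \text{ in }L^2,\qquad
J_{\eps_\nu}(\psi_\nu)\to J(\psi).
\end{equation}

The functional $J_\eps$ is even and smooth, with $J_\eps'(\psi)f=2\langle D\psi-\kappa V_\eps[\psi]\psi,f\rangle$. The spinor $V_\eps[\psi]\psi$ inherits \eqref{sym} from $\psi$. Therefore $\psi\in E$ solves
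\begin{equation}\label{reg}
D\psi-\kappa V_\eps[\psi]\psi=\mu\psi
\end{equation}
as soon as it does so weakly against test functions in $E$, and then $\psi\in H^1$. If moreover $\psi\in S$, then $\mu=J_\eps(\psi)-\frac\kappa2Q_\eps(\psi)$.

The theorem will be obtained from a series of lemmas. We fix $\delta$ with
\begin{equation}\label{delta}
0<\delta\le\delta_0:=10^{-4}(1+\kappa)^{-2}.
\end{equation}

\begin{lemma}\label{diffuse}
There are an integer $k\ge1$, depending only on $\kappa$ and $\delta$, and an odd continuous map $h:S\to\R^k$ such that $\frac\kappa2Q_0(\psi)\le\delta$ whenever $h(\psi)=0$ and $\|\psi\|\le2$.
\end{lemma}

\begin{proof}
Let $s\in(0,1)$ and $I=(0,1)^3$. Restriction from $H^{1/2}(\R^3,\C^4)$ to $L^2(I,\C^4)$ is compact. So there is an orthogonal projection $\Pi$ of $L^2(I,\C^4)$ onto a finite-dimensional subspace $G\ne0$ such that $|(1-\Pi)(f|_I)|_2\le s$ for all $f\in H^{1/2}(\R^3,\C^4)$ with $\langle|D|f,f\rangle\le4$. For $z\in\Z^3$ and $\psi\in S$ set
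\[
a_z(\psi)=\Pi\big(\psi(\cdot+z)|_I\big),\qquad b_z(\psi)=(|a_z(\psi)|_2-s)_+\,a_z(\psi).
\]
As $\sum_z|a_z|_2^2\le1$, at most $M=\lceil s^{-2}\rceil$ of the $b_z(\psi)$ are nonzero. Choose distinct numbers $t_z\in(0,1)$ and define
\[
h(\psi)=\Big(\sum_{z}t_z^{\,\nu}\,b_z(\psi)\Big)_{\nu=1}^{M}\in G^M\cong\R^k .
\]
This map is odd. It is continuous, because each $b_z$ is $2$-Lipschitz in $L^2$ and the difference $h(\psi)-h(\psi')$ involves at most $2M$ values of $z$.

Suppose $h(\psi)=0$ and $\|\psi\|\le2$. As in Prony's method, the invertibility of Vandermonde matrices forces all $b_z(\psi)$ to vanish. Thus $\int_{z+I}\rho_\psi\le4s^2$ for every $z$. Given $r\in(0,1)$, we split the integral into the regions $|x-y|<r$, $r\le|x-y|\le1/r$ and $|x-y|>1/r$. Using Young's inequality on the first, we get
\[
Q_0(\psi)\le2\iint\frac{\rho_\psi(x)\rho_\psi(y)}{|x-y|}\le Cr|\psi|_3^4+Cr^{-4}s^2+2r .
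\]
Since $H^{1/2}$ embeds in $L^3$, it suffices to choose first $r$ and then $s$ small.
\end{proof}

We now set
\[
Z=\{\psi\in S\cap E^+:h(\psi)=0\},\qquad \cB=\{\psi\in Z:\|\psi\|=2\}.
\]
The set $\cB$ is the counterpart of the linking set in \cite{BdV}. By Lemma \ref{diffuse}, for all $\eps\in[0,1]$,
\begin{equation}\label{lower}
J_\eps\ge1-\delta\ \text{ on }\{\psi\in Z:\|\psi\|\le2\},\qquad J_\eps\ge3\ \text{ on }\cB .
\end{equation}

\begin{lemma}\label{upper}
There is an absolute constant $c_0>0$ such that the following holds. Suppose that $n\ge\ell^2$ and $\tau_n:=c_0\kappa^2/n\le1/16$. Then there is an $n$-dimensional subspace $W_n\subset E^+$ such that $\|\psi\|<2$ on $S\cap W_n$ and, for all sufficiently small $\eps\ge0$,
\[
J_\eps\le1-\tau_n\quad\text{on }S\cap(W_n\oplus E^-).
\]
\end{lemma}

\begin{proof}
In cylindrical coordinates $(r,\vartheta,x_3)$ consider spinors
\[
u=\big(e^{i(\ell-1/2)\vartheta}g(r,x_3),0,0,0\big)^T .
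\]
Here $g\in C_c^\infty((1,2)\times(0,1))$ is extended evenly or oddly in $x_3$, so that \eqref{sym} holds. Let $g$ run through the span of $n$ disjoint copies of a fixed bump function, each shrunk by the factor $\lceil\sqrt n\rceil$. Since $\ell^2\le n$, we get $|\nabla u|_2^2\le C_0n|u|_2^2$ with an absolute constant $C_0$. Put
\[
s=\frac{\kappa}{64C_0n},\qquad c_0=\frac1{64^2C_0},\qquad
t=C_0ns^2=\frac{\kappa s}{64}=\tau_n .
\]
Replacing $u$ by $u(s\,\cdot)$ gives an $n$-dimensional space $W\subset E$. Its elements are supported in the ball $\Omega=B_{3/s}(0)$ and satisfy $|\nabla u|_2^2\le t|u|_2^2$.

For $u\in W$ we have $\beta u=u$, hence
\[
|\widehat{u^-}(\xi)|^2=\tfrac12\big(1-(1+|\xi|^2)^{-1/2}\big)|\hat u(\xi)|^2\le\tfrac14|\xi|^2|\hat u(\xi)|^2 .
\]
So $|u^-|_2^2\le\frac t4|u|_2^2$, and $W_n=\{u^+:u\in W\}$ has dimension $n$. Moreover $|u^-|_2\le\frac14|u^+|_2$ and
\[
\|u^+\|^2\le|u^+|_2^2+\tfrac12|\nabla u|_2^2\le(1+t)|u^+|_2^2 .
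\]
This proves the first claim.

Now let $\psi=u^++\psi^-\in S$ with $u\in W$. Then $\langle D\psi,\psi\rangle\le1+t-2|\psi^-|_2^2$. If $|\psi^-|_2\ge\frac14$, this gives $J_\eps(\psi)\le1+t-\frac18\le1-t$. Otherwise $|\psi-u|_2\le\frac12$, so $\int_\Omega\rho_\psi\ge\frac34$. Because $j_\psi$ is odd,
\[
\iint_{\Omega\times\Omega}q_\psi=\Big(\int_\Omega\rho_\psi\Big)^2\ge\frac12 .
\]
For small $\eps$ we have $w_\eps\ge s/8$ on $\Omega\times\Omega$. By \eqref{sign}, $Q_\eps(\psi)\ge s/16$, and therefore $J_\eps(\psi)\le1+t-\kappa s/32=1-t$.
\end{proof}

We fix $n>k$ as in Lemma \ref{upper}. Choose increasing sequences of finite-dimensional subspaces $E_m^\pm\subset E^\pm$ with dense union and with $W_n\subset E_m^+$. Put
\[
E_m=E_m^+\oplus E_m^-,\qquad Y_m=S\cap(W_n\oplus E_m^-).
\]
The linking property that we need is a relative form of \cite[Lemma 2.3]{BdV}.

\begin{lemma}\label{link}
Let $\gamma:[0,1]\times Y_m\to(S\cap E_m)\setminus\cB$ be continuous and odd in the second variable, with $\gamma(0,y)=y$. Let $g:Y_m\to\R^{n-k-1}$ be odd and continuous. Then there is $y\in Y_m$ with
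\[
g(y)=0,\qquad\gamma(1,y)\in Z,\qquad\|\gamma(1,y)\|<2 .
\]
\end{lemma}

The proof uses the cohomological index $\ind$ of spaces with an action of $\{\pm1\}$, see \cite{FR}. Three facts about it are relevant.
\begin{itemize}
\item[($I_1$)] The unit sphere of $\R^d$, with the antipodal action, has index $d$.
\item[($I_2$)] The target of an equivariant continuous map has index at least that of its domain.
\item[($I_3$)] Let a metrizable space $X$ be covered by closed invariant sets $X_0$ and $X_1$. Let $\phi:[0,1]\times Y\to X$ be an equivariant homotopy which starts in $X_0$ and ends in $X_1$. Then the part of the image of $\phi$ lying in $X_0\cap X_1$ has index at least $\ind Y$.
\end{itemize}
For ($I_3$) see \cite[Corollary 4.11, Remark 4.12]{Ba}.

\begin{proof}
Let $d=\dim E_m^-$ and $X=[0,1]\times Y_m$. Consider the equivariant map
\[
H:X\to\R^k\times E_m^-\times\R^{n-k-1}\cong\R^{n+d-1},\qquad
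H=\big(h\circ\gamma,\ \gamma^-,\ g\big).
\]
At a zero of $H$ we have $\gamma\in Z\setminus\cB$. So the zero set is the disjoint union of the compact invariant sets
\[
K_0=\{H=0,\ \|\gamma\|<2\},\qquad K_1=\{H=0,\ \|\gamma\|>2\}.
\]
If $H(0,y)=0$, then $y\in S\cap W_n$, and $(0,y)\in K_0$ by Lemma \ref{upper}. If the assertion were false, all zeros of the form $(1,y)$ would lie in $K_1$. The compact sets $C_0=K_0\cup(\{0\}\times Y_m)$ and $C_1=K_1\cup(\{1\}\times Y_m)$ would then be disjoint. Put
\[
X_0=\{\dist(\cdot,C_0)\le\dist(\cdot,C_1)\},\qquad
X_1=\{\dist(\cdot,C_1)\le\dist(\cdot,C_0)\}.
\]
Applying ($I_3$) to the identity of $X$ gives $\ind(X_0\cap X_1)\ge\ind Y_m=n+d$. But $H$ has no zero on $X_0\cap X_1$, so this index is at most $n+d-1$ by ($I_1$) and ($I_2$).
\end{proof}

From now on $0<\eps\le\min\{1,\delta/(2\kappa)\}$, and $\eps$ is small enough for Lemma \ref{upper}. Let $\eta^t$ be the negative gradient flow of $J_\eps$ on the compact manifold $S\cap E_m$, with the metric induced by $\|\cdot\|$. Each $\eta^t$ is odd. We have $J_\eps\le1-\tau_n$ on $\eta^t(Y_m)$ for $t\ge0$, so these sets avoid $\cB$ by \eqref{lower}. We apply Lemma \ref{link} to $\gamma(t,y)=\eta^{tT}(y)$ and use \eqref{lower} again. It follows that the compact set $\{y\in Y_m:J_\eps(\eta^Ty)\ge1-\delta\}$ contains a zero of $g$. These sets decrease with $T$. Their intersection
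\[
F=\{y\in Y_m:J_\eps(\eta^ty)\ge1-\delta\text{ for all }t\ge0\}
\]
therefore has the property that
\begin{equation}\label{F}
\text{every odd continuous map }Y_m\to\R^{n-k-1}\text{ has a zero in }F.
\end{equation}
In particular $F\ne\emptyset$. The $\omega$-limit set of any $y\in F$ is contained in
\[
\cC(\eps,m)=\{\text{critical points of }J_\eps|_{S\cap E_m}\text{ with }1-\delta\le J_\eps\le1-\tau_n\}.
\]
So $\cC(\eps,m)\ne\emptyset$. It remains to let $m\to\infty$ and then $\eps\to0$. Both limits depend on the following identity, in which $\psi$ need not be normalized.

\begin{lemma}\label{momentum}
Let $\psi\in H^1$ solve \eqref{reg} with $\eps>0$, and let $X$ be a smooth vector field on $\R^3$ with bounded first derivatives. Then
\begin{equation}\label{identity}
\sum_{a,b=1}^3\big\langle-i\alpha_a\partial_b\psi,(\partial_aX_b)\psi\big\rangle
=\frac\kappa2\iint w_\eps\,q_\psi\,m_X ,
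\end{equation}
where
\[
m_X(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2+\eps^2}
+\eps^2\frac{X(x)\cdot x}{1+|x|^2}+\eps^2\frac{X(y)\cdot y}{1+|y|^2}.
\]
\end{lemma}

\begin{proof}
Suppose first that $X$ has compact support, and let $L=X\cdot\nabla+\frac12\diver X$. For $f\in C_c^\infty$ and a Hermitian matrix function $P$ of class $C^1$, integration by parts gives
\begin{align*}
2\langle-i\alpha\cdot\nabla f,Lf\rangle&=\sum_{a,b}\langle-i\alpha_a\partial_bf,(\partial_aX_b)f\rangle,\\
2\langle Pf,Lf\rangle&=-\langle(X\cdot\nabla P)f,f\rangle .
\end{align*}
Both formulas extend to $f\in H^1$. We pair \eqref{reg} with $2L\psi$ and take $P=\beta-\mu-\kappa V_\eps[\psi]$. This shows that the left side of \eqref{identity} equals
\[
-\kappa\iint X(x)\cdot\nabla_xw_\eps\;q_\psi
=-\frac\kappa2\iint\big(X(x)\cdot\nabla_x+X(y)\cdot\nabla_y\big)w_\eps\;q_\psi ,
\]
which is the right side. For general $X$ we multiply by a cut-off function $\theta(x/R)$ and let $R\to\infty$. The first derivatives of these fields and the corresponding functions $m_X$ are uniformly bounded, so dominated convergence applies.
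\end{proof}

\begin{lemma}\label{galerkin}
Fix $\eps$. Every sequence $\psi_m\in\cC(\eps,m)$ with $m\to\infty$ has a subsequence converging in $E$. The limit $\psi\in S$ solves \eqref{reg}, and
\begin{equation}\label{bounds}
\tfrac12\le1-16(1+\kappa)\sqrt\delta\le\mu\le1-\tau_n,\qquad|\nabla\psi|_2\le1 .
\end{equation}
\end{lemma}

\begin{proof}
With $\mu_m=J_\eps(\psi_m)-\frac\kappa2Q_\eps(\psi_m)$ we have
\begin{equation}\label{gal}
\langle D\psi_m-\kappa V_\eps[\psi_m]\psi_m-\mu_m\psi_m,f\rangle=0\quad\text{for }f\in E_m .
\end{equation}
By \eqref{sign}, $|V_\eps[\psi_m]|\le2\zeta_\eps/\eps$ and $Q_\eps(\psi_m)\le2/\eps$. So $\mu_m$ is bounded, and the choice $f=\psi_m^+-\psi_m^-$ shows that $\psi_m$ is bounded in $E$. Along a subsequence, $\psi_m\rightharpoonup\psi$, $\mu_m\to\mu$ and $J_\eps(\psi_m)\to e\in[1-\delta,1-\tau_n]$.

Since $\zeta_\eps$ vanishes at infinity, $\zeta_\eps^{1/2}\psi_m\to\zeta_\eps^{1/2}\psi$ in $L^2$. Hence $V_\eps[\psi_m]\to V_\eps[\psi]$ uniformly, and $V_\eps[\psi_m]\psi_m\to V_\eps[\psi]\psi$ in $L^2$. Thus $\psi\in H^1$ solves \eqref{reg}, and with $Q=Q_\eps(\psi)$,
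\[
e=\mu+\frac\kappa2Q,\qquad\mu\le e\le1-\tau_n,\qquad a:=|\psi|_2^2\le1 .
\]

Let $\varphi$ and $\chi$ be the upper and the lower two components of $\psi$. We first show that $\chi$ is small. For $X(x)=x$ we have $m_X\le1+2\eps^2$, so Lemma \ref{momentum} gives
\[
\langle-i\alpha\cdot\nabla\psi,\psi\rangle\le\frac\kappa2Q+2\kappa\eps\le\frac\kappa2Q+\delta .
\]
Pairing \eqref{reg} with $\psi$ now yields $\mu a\le a-2|\chi|_2^2-\frac\kappa2Q+\delta$. As $\mu<1$ and $a\le1$,
\[
1-\delta\le e=\mu(1-a)+\mu a+\frac\kappa2Q\le1-2|\chi|_2^2+\delta .
\]
Therefore $|\chi|_2\le\theta:=\sqrt\delta$.

Next write $V_\eps[\psi]=A_0-\alpha\cdot A$ and $N=|A_0|_\infty<\infty$. Then $|A|\le N$ and $Q\le2N$, so
\begin{equation}\label{mu}
0\le1-\mu\le\delta+\kappa N .
\end{equation}
Since $|j_\psi|\le2|\varphi||\chi|$, Hardy's inequality gives
\[
|A|_\infty\le4\theta|\nabla\varphi|_2,\qquad N\le2|\nabla\varphi|_2+2\theta|\nabla\chi|_2 .
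\]
In components, \eqref{reg} reads
\begin{align*}
-i\sigma\cdot\nabla\chi&=(\mu-1+\kappa A_0)\varphi-\kappa\,\sigma\cdot A\,\chi,\\
-i\sigma\cdot\nabla\varphi&=(\mu+1+\kappa A_0)\chi-\kappa\,\sigma\cdot A\,\varphi .
\end{align*}
Recall that $|\sigma\cdot\nabla f|_2=|\nabla f|_2$, and that $(1+\kappa)\theta\le10^{-2}$ by \eqref{delta}. Using \eqref{mu} we obtain
\[
|\nabla\chi|_2\le\delta+2\kappa N,\qquad
|\nabla\varphi|_2\le(3+\kappa N)\theta+4\kappa\theta|\nabla\varphi|_2 .
\]
The second inequality gives $|\nabla\varphi|_2\le2\theta(3+\kappa N)$. Consequently $N\le14\theta+8\kappa\theta N$, whence $N\le16\theta$. Inserting this in \eqref{mu} and in the two gradient bounds proves \eqref{bounds}.

In particular $|\mu|<1$, so $[f]^2=\|f\|^2-\mu(|f^+|_2^2-|f^-|_2^2)$ defines an equivalent Hilbert norm on $E$. By \eqref{gal} and \eqref{reg},
\[
[\psi_m]^2=\kappa\langle V_\eps[\psi_m]\psi_m,\psi_m^+-\psi_m^-\rangle+o(1)
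\to\kappa\langle V_\eps[\psi]\psi,\psi^+-\psi^-\rangle=[\psi]^2 .
\]
Hence $\psi_m\to\psi$ in $E$, and $\psi\in S$.
\end{proof}

\begin{lemma}\label{compact}
Let $\tau>0$ and $0<\eps_\nu\to0$. Suppose that $\psi_\nu\in S$ solves \eqref{reg} with $\eps=\eps_\nu$, with $|\mu_\nu|\le1-\tau$ and with $|\nabla\psi_\nu|_2\le1$. Then a subsequence of $(\mu_\nu,\psi_\nu)$ converges in $\R\times E$ to a solution $(\mu,\psi)$ of \eqref{problem}, and $e^{\tau|x|/4}\psi\in L^2$.
\end{lemma}

\begin{proof}
We omit the index $\nu$. All constants depend only on $\kappa$ and $\tau$. Let $V=V_\eps[\psi]$ and
\[
\Omega=\{x\in\R^3:\kappa|V(x)|>\tau/2\}.
\]
We begin with an estimate of Agmon type. If $g$ is real, bounded and Lipschitz, then $(D-\mu)(g\psi)=\kappa gV\psi-i(\alpha\cdot\nabla g)\psi$. The distance from $\mu$ to the spectrum of $D$ is at least $\tau$. Hence
\begin{equation}\label{agmon}
|g\psi|_2\le\frac2\tau\big||\nabla g|\psi\big|_2\quad\text{if }g=0\text{ on }\Omega .
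\end{equation}
By \eqref{sign} and Hardy's inequality, $|V(x)|\le2/r+4|\psi|_{L^2(B_r(x))}$ for any $r>0$. Taking $r=8\kappa/\tau$ we find
\begin{equation}\label{mass}
\int_{B_r(x)}\rho_\psi\ge m_0:=\Big(\frac{\tau}{16\kappa}\Big)^2\quad\text{for all }x\in\Omega .
\end{equation}

We claim that $\Omega$ lies in a fixed ball. Let $x_0=Le\in\Omega$ with $|e|=1$, and suppose that $L$ is large. Fix an integer $M>1/m_0$ and divide $[L/4,3L/4]$ into $M$ intervals of length $4d=L/(2M)$. One of them, with midpoint $b$, satisfies
\[
\int_{\{|x\cdot e-b|<2d\}}\rho_\psi<m_0 .
\]
We may assume $d\ge\max\{r,2\}$. Then the slab $\{|x\cdot e-b|\le d\}$ does not meet $\Omega$, by \eqref{mass}. We apply \eqref{agmon} successively to $g_s=(d-|x\cdot e-b|)_+^s$ for $s=1,\dots,5$, and obtain $|g_5\psi|_2\le5!\,(2/\tau)^5$. It follows that
\begin{equation}\label{thin}
|\psi|_{L^2(\{|x\cdot e-b|\le1\})}\le CL^{-5}.
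\end{equation}

Let $\vartheta$ be a smooth nondecreasing function which equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. We use Lemma \ref{momentum} with $X(x)=\vartheta(x\cdot e-b)e$. By \eqref{thin}, the left side of \eqref{identity} is at most $CL^{-5}$. On the right side $q_\psi\ge0$. Also $m_X\ge0$, because $\vartheta$ is nondecreasing and $b\ge1$. So we may restrict the integral to $B_r(x_0)\times B_r(-x_0)$. There $X(x)=e$ and $X(y)=0$, so $m_X\ge c_1L^{-1}$, while $w_\eps\ge c_1L^{-3}$. Since $\rho_\psi$ is even and $j_\psi$ is odd,
\[
\iint_{B_r(x_0)\times B_r(-x_0)}q_\psi
=\Big(\int_{B_r(x_0)}\rho_\psi\Big)^2+\Big|\int_{B_r(x_0)}j_\psi\Big|^2\ge m_0^2 .
\]
Thus $\frac\kappa2c_1^2m_0^2L^{-4}\le CL^{-5}$. This bounds $L$ and proves the claim, say $\Omega\subset B_R(0)$.

Now apply \eqref{agmon} to $\min\{(|x|-R)_+^s,K\}$ and let $K\to\infty$. By induction, $|(|x|-R)_+^s\psi|_2\le s!\,(2/\tau)^s$ for all integers $s\ge1$. Summing the exponential series gives
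\[
\big|e^{\tau(|x|-R)_+/4}\psi\big|_2\le2 .
\]
Together with the bound in $H^1$, this makes the sequence $(\psi_\nu)$ precompact in $L^2$, hence in $E$. By \eqref{cont} we can pass to the limit in \eqref{reg}, and the weighted bound persists by Fatou's lemma.
\end{proof}

For any $\delta\le\delta_0$ we may choose an admissible $n>k$. Since $\cC(\eps,m)\ne\emptyset$, Lemmas \ref{galerkin} and \ref{compact} together with \eqref{cont} yield an exponentially decaying solution of \eqref{problem} in $S$ with
\[
1-16(1+\kappa)\sqrt\delta\le\mu\le J(\psi)\le1-\tau_n<1 .
\]
This solution is smooth. Indeed, if $\psi\in H^s$ for an integer $s\ge1$, then Hardy's inequality gives $V_0[\psi]\in W^{s,\infty}$, and the equation gives $\psi\in H^{s+1}$. Letting $\delta\to0$ proves Theorem \ref{main}.

\section{Proof of Theorem \ref{count}}

We keep the notation of Section 2 and take $\delta=\delta_0$, so that $k$ depends only on $\kappa$. Let $n>k$ be as in Lemma \ref{upper}. By a circle of solutions we mean a set $\cO=\{e^{i\theta}\psi_*:\theta\in\R\}$, where $\psi_*\in S$ solves \eqref{problem}. Distances are taken in $E$.

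The compactness proved so far applies to exact critical points only. Near a given solution, however, the Palais--Smale condition holds uniformly in $\eps$ and $m$.

\begin{lemma}\label{local}
Let $\cO$ be a circle of solutions with multiplier $\mu_*\in(-1,1)$, and let $r>0$ be sufficiently small. Suppose that $\eps_\nu\to0$, $m_\nu\to\infty$, and that $\psi_\nu\in S\cap E_{m_\nu}$ satisfies
\[
\dist(\psi_\nu,\cO)\le r,\qquad
\big\|\nabla(J_{\eps_\nu}|_{S\cap E_{m_\nu}})(\psi_\nu)\big\|\to0 .
\]
Then a subsequence converges in $E$ to a solution of \eqref{problem}.
\end{lemma}

\begin{proof}
Put $V_\nu=V_{\eps_\nu}[\psi_\nu]$ and $\mu_\nu=\langle(D-\kappa V_\nu)\psi_\nu,\psi_\nu\rangle$. Then
\begin{equation}\label{ps}
\langle(D-\mu_\nu-\kappa V_\nu)\psi_\nu,f\rangle=o(1)\|f\|\quad\text{uniformly for }f\in E_{m_\nu}.
\end{equation}
Let $\gamma=(1-|\mu_*|)/2$. By the uniform Lipschitz continuity of $V_\eps$ and by \eqref{cont}, we have $|\mu_\nu|\le1-\gamma$ if $r$ is small and $\nu$ is large. Along a subsequence $\mu_\nu$ converges, $\psi_\nu\rightharpoonup\psi$, and $v_\nu=\psi_\nu-\psi$ satisfies $\limsup\|v_\nu\|\le2r$. Choose $f_\nu\in E_{m_\nu}$ with $f_\nu=v_\nu^+-v_\nu^-+o(1)$ in $E$. Then $f_\nu\rightharpoonup0$, and
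\[
\langle(D-\mu_\nu)\psi_\nu,f_\nu\rangle\ge\gamma\|v_\nu\|^2+o(1).
\]

By \eqref{sign}, $|V_\nu|\le4|x|^{-1}*|\psi|^2+4|x|^{-1}*|v_\nu|^2$. The Hardy--Littlewood--Sobolev inequality gives
\[
\big||x|^{-1}*|f|^2\big|_6\le C|f|_{12/5}^2\le C\|f\|^2 .
\]
Since $f_\nu\to0$ in $L^{12/5}_{\rm loc}$, the functions $G_\nu=|\psi_\nu||f_\nu|$ tend weakly to $0$ in $L^{6/5}$, and $|G_\nu|_{6/5}\le C\|v_\nu\|^2+o(1)$. Therefore
\[
|\langle V_\nu\psi_\nu,f_\nu\rangle|\le\int|V_\nu|G_\nu\le C_1\|v_\nu\|^4+o(1)
\]
with an absolute constant $C_1$. Now \eqref{ps} yields $\gamma\|v_\nu\|^2\le C_1\kappa\|v_\nu\|^4+o(1)$. If $4C_1\kappa r^2<\gamma$, this forces $v_\nu\to0$. By \eqref{cont} and \eqref{ps}, the limit solves \eqref{problem}.
\end{proof}

The next lemma is a Lusternik--Schnirelmann argument. Recall that the genus $\gen G$ of a closed symmetric set $G\not\ni0$ is the least $d$ for which there is an odd continuous map $G\to\R^d\setminus\{0\}$. It is subadditive and does not decrease under odd continuous maps, and a compact set has a symmetric neighborhood of the same genus; see \cite[Section 7]{Ra}. By \eqref{F} and Tietze's theorem,
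\begin{equation}\label{genus}
\gen F\ge n-k .
\end{equation}

\begin{lemma}\label{LS}
There are at least $(n-k)/2$ circles of solutions on which $0<J<1-\tau_n/2$.
\end{lemma}

\begin{proof}
We may assume that there are only finitely many such circles. Let $\cK$ be the union of those with $1-\delta\le J\le1-\tau_n$ and $\frac12\le\mu\le1-\tau_n$. Let $d_1<\dots<d_s$ be the values of $J$ on $\cK$. We shall prove that $n-k\le2s$.

Choose $r\le\frac12$ so small that Lemma \ref{local} applies to each circle in $\cK$, and that the closed $r$-neighborhoods of these circles in $S$ are disjoint and contain no further solutions. This is possible by the finiteness assumption and the continuity of $J$. Let $U_i$ be the union of the neighborhoods of the circles at level $d_i$. On the neighborhood of the circle through $\psi_*$, the odd map $\psi\mapsto\int\psi_*^*\psi\in\C$ has no zero. Hence $\gen U_i\le2$.

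By Lemma \ref{local} there is $b>0$ such that, for all small $\eps$ and large $m$, the gradient of $J_\eps|_{S\cap E_m}$ has norm at least $b$ wherever $r/2\le\dist(\cdot,\cK)\le r$. So $J_\eps$ drops by at least $br/2$ along any flow line which crosses this region. Fix $\lambda>0$ with
\[
\lambda<r/2,\qquad2\lambda<br/2,\qquad2\lambda<d_{i+1}-d_i\ \text{ for }1\le i<s .
\]
By Lemmas \ref{galerkin} and \ref{compact} and by \eqref{cont}, we can take first $\eps$ small and then $m$ large so that the following holds as well: for every $\psi\in\cC(\eps,m)$ there is $\psi_*\in\cK$ with
\begin{equation}\label{near}
\|\psi-\psi_*\|+|J_\eps(\psi)-J(\psi_*)|<\lambda .
\end{equation}

For $y\in F$ let $e(y)=\inf_{t\ge0}J_\eps(\eta^ty)$. This is the value of $J_\eps$ on the $\omega$-limit set of $y$. By \eqref{near} it lies in exactly one of the intervals $(d_i-\lambda,d_i+\lambda)$. The symmetric sets
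\[
F_i=\{y\in F:e(y)\ge d_i-\lambda\},\quad1\le i\le s,\qquad F_{s+1}=\emptyset,
\]
are compact, and $F_1=F$.

Let $G$ be a compact symmetric subset of $F_i\setminus F_{i+1}$, and let $y\in G$. By \eqref{near} there is a time $t$ at which $\eta^ty$ is at distance less than $r/2$ from a circle at level $d_i$, and $J_\eps(\eta^ty)<d_i+\lambda$. The same holds, at the same time $t$, for all $y'\in G$ near $y$. Since $e(y')>d_i-\lambda$ and $2\lambda<br/2$, the flow line of $y'$ stays in $U_i$ from then on. By compactness $\eta^T(G)\subset U_i$ for some $T$, and so $\gen G\le2$.

We apply this to the set obtained by removing from $F_i$ the interior of a symmetric neighborhood of $F_{i+1}$ of the same genus. It follows that $\gen F_i\le\gen F_{i+1}+2$. Hence $\gen F\le2s$, and \eqref{genus} completes the proof.
\end{proof}

Finally, given $\tau>0$, let $n=\lfloor c_0\kappa^2/(2\tau)\rfloor$. If $\tau$ is smaller than a number $\tau_0$ depending only on $\kappa$, then
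\[
n\ge2k,\qquad n\ge\frac{c_0\kappa^2}{4\tau},\qquad2\tau\le\tau_n\le\frac1{16}.
\]
Put $c=c_0/16$. If $\ell^2\le c\kappa^2/\tau$, then $n\ge\ell^2$, and Lemma \ref{LS} provides at least $n/4\ge c\kappa^2/\tau$ circles of solutions with $0<J<1-\tau$. This proves Theorem \ref{count}.

\end{document}
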